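\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title{\sffamily\bfseries Eventual stability in projective space: dense orbits with small arboreal images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an endomorphism of $\PP^N$ of degree $d\geq 2$ over a number field $k$, and let $X$ be a subvariety. The pair $(f,X)$ is \emph{eventually stable} if the number of $k$-irreducible components of $f^{-n}(X)$ is bounded. Benedetto, Ingram, Jones, Manes, Silverman and Tucker asked whether this holds whenever the forward orbit of $X$ is Zariski dense.

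We show that the answer is no, over $\Q$, for every $N\geq 3$ and for $X$ of every dimension less than $N$. For points the failure is almost total when $N$ is large. We exhibit a rational point $\alpha$ with dense orbit such that the $d^{Nn}$ points of $f^{-n}(\alpha)$ together generate a field of degree at most
$$d^{10n}.$$

This is optimal up to the value of the constant $10$. For every endomorphism of $\PP^N$ over a number field and every point $\alpha$ with dense forward or backward orbit, we prove that the degree of this field is at least $c(f,\alpha)\,d^n/n$, with $c(f,\alpha)>0$.
\end{abstract}

\section{Introduction}
Let $k$ be a number field and let $f:\PP^N\to\PP^N$ be a morphism over $k$, given by forms of degree $d\geq 2$. We call $d$ the degree of $f$ and write $f^n$ for the $n$-th iterate. For $\alpha$ in $\PP^N(k)$ we put
$$k_n(f,\alpha):=k(f^{-n}(\alpha)),\qquad G_n(f,\alpha):=\mathrm{Gal}(k_n(f,\alpha)/k).$$
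These are the finite levels of the arboreal Galois group of $(f,\alpha)$. One expects them to be large unless $\alpha$ is in special position. A weak form of this expectation is that they act on $f^{-n}(\alpha)$ with a bounded number of orbits, and this form makes sense for subvarieties of any dimension.

\begin{definition}
Let $X$ be a closed subvariety of $\PP^N$ over $k$. The pair $(f,X)$ is \emph{eventually stable} over $k$ if the number of $k$-irreducible components of $f^{-n}(X)$ is bounded independently of $n$.
\end{definition}
We count components without multiplicities, so our counterexamples remain valid if multiplicities are counted.

On $\PP^1$, eventual stability yields finiteness of integral points in backward orbits \cite{Sookdeo}, and it enters the study of prime divisors of forward orbits \cite{HJM}. Jones and Levy \cite{JL} proved it under conditions of Eisenstein type and conjectured it for every non-periodic $\alpha$. Tucker and Zhu \cite{TZ} recently observed that $(z^6,-1)$ is a counterexample. Their base point is preperiodic, and they show that power maps are eventually stable at all points with infinite orbit.

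In higher dimension the natural substitute for an infinite orbit is a Zariski dense one. The following problem is posed in \cite[Section 19]{BIJMST}.

\begin{question}\label{question}
Let $X\subset\PP^N$ be an irreducible subvariety over $k$ such that $\bigcup_{n\geq1}f^n(X)$ is Zariski dense in $\PP^N$. Is $(f,X)$ eventually stable over $k$?
\end{question}

The hypothesis excludes the example of \cite{TZ}, along with every $X$ that lies in a proper preperiodic subvariety. Our first theorem shows that the answer is nevertheless negative.

\begin{theorem}\label{unstable}
Let $N\geq3$ and $d:=2^{\lfloor (N+3)/2\rfloor}$. There are a morphism $f:\PP^N\to\PP^N$ of degree $d$, a quadric hypersurface $\cQ$ and a point $\alpha$ on $\cQ$, all defined over $\Q$, with the following properties. \\
$(1)$ The forward orbit of $\alpha$ is Zariski dense in $\PP^N$. \\
$(2)$ For every number field $k$, every closed subvariety $X$ over $k$ with $\alpha\in X\subseteq\cQ$ and every $n\geq1$, the set $f^{-n}(X)$ has at least $(n+1)^2/2$ irreducible components over $k$.

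In particular Question \ref{question} has a negative answer over every number field, with $X$ geometrically irreducible of any prescribed dimension in $\{0,\ldots,N-1\}$.
\end{theorem}

The construction is explicit. For $N=3$ the map has degree $8$ and $\cQ$ is a smooth quadric surface. For $N\geq5$ there are also counterexamples with $f$ not post-critically finite, as we explain at the end of Section \ref{sec: unstable}. We do not decide the cases $N=1,2$. The first of these is the Jones--Levy conjecture for points with infinite orbit.

The number of components in \cite{TZ} grows polynomially in $n$, so one might still hope for a subexponential bound in the setting of Question \ref{question}. This fails as well. In fact the whole arboreal Galois group of our pair is small.

\begin{theorem}\label{small}
The pair $(f,\alpha)$ over $\Q$ in Theorem \ref{unstable} can be chosen so that, for all $n\geq1$,
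$$\#f^{-n}(\alpha)=d^{Nn}\qquad\text{and}\qquad\#G_n(f,\alpha)\leq d^{10n}.$$
The number of orbits of $G_n(f,\alpha)$ on $f^{-n}(\alpha)$ is then at least $d^{(N-10)n}$, and it is at least $4^n$ as soon as $N\geq5$.
\end{theorem}

This has a consequence for the canonical height $\hat h_f$ of Call and Silverman \cite{CS}. On tori and abelian varieties of dimension $N$, the Lehmer problem predicts a height $\gg D^{-1/N}$ for points of degree $D$ that lie in no proper algebraic subgroup \cite{AD,DH}. The corresponding statement for points with dense orbit is false once $N\geq11$.

\begin{corollary}\label{lehmer}
Let $(f,\alpha)$ be as in Theorem \ref{small}. There are points $\beta$ in $\PP^N(\overline{\Q})$ of arbitrarily large degree, each with Zariski dense forward orbit, such that
$$\hat h_f(\beta)\leq\hat h_f(\alpha)\cdot[\Q(\beta):\Q]^{-1/10}.$$
\end{corollary}
This does not affect the usual dynamical Lehmer conjecture, which has exponent $1$.

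Our last theorem shows that Theorem \ref{small} cannot be improved beyond the value of the constant $10$.

\begin{theorem}\label{lower}
Let $N\geq1$ and let $f:\PP^N\to\PP^N$ be any morphism of degree $d\geq2$ over a number field $k$. Suppose that the forward orbit or the backward orbit of $\alpha\in\PP^N(k)$ is Zariski dense. Then there is $c(f,\alpha)>0$ such that, for all $n\geq1$,
$$\#G_n(f,\alpha)\geq c(f,\alpha)\cdot\frac{d^n}{n}.$$
\end{theorem}

For the $d$-th power map and $\alpha=[1:\cdots:1]$ the backward orbit is dense and $\#G_n(f,\alpha)\leq d^n$. Thus Theorem \ref{lower} is sharp up to the factor $n$ in every dimension. For $N=1$ it can be deduced from Baker's bound for the number of small points in a number field \cite{Baker}. The general case rests on Baker's method and on Looper's extension of it to higher dimension \cite{Looper}.

\subsection{Outline of the proofs}
For Theorem \ref{unstable} we take an elliptic curve $E$ with complex multiplication and let different endomorphisms $a_1,\ldots,a_r$ of the same degree act on the factors of $E^r$. Ghioca, Tucker and Zhang \cite{GTZ} used this device to disprove the original dynamical Manin--Mumford conjecture. For us its effect is that a point $(P,\ldots,P)$ of the diagonal has a dense orbit (Proposition \ref{base dense}). We arrange in addition that all the $a_j$ are divisible by $2$. A preimage of level $n$ then determines $r$ solutions of $2^nR=P$. Their differences are torsion points, and the annihilators of these points separate Galois orbits (Proposition \ref{types}), as the orders of roots of unity do in \cite{TZ}.

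To obtain a morphism of projective space we place side by side the homogeneous lifts of the corresponding Latt\`es maps. Such lifts come from line bundles on abelian varieties; see \cite{BL,JSX}. This introduces new scaling coordinates, and the main step is to show that the orbit is dense in these directions too (Proposition \ref{no invariant}). We degenerate a hypothetical invariant hypersurface along an edge of its Newton polytope and compare the result with the Green functions of the lifts.

For Theorem \ref{small} we use that the lifts commute. All blocks of coordinates of all preimages are therefore defined over the preimage field of a single map of the affine plane. The computation underlying the Weil pairing shows that this field is contained in one generated by division points of $E$ and a single radical (Proposition \ref{one radical}).

For Theorem \ref{lower} we play the number of distinct preimages against one place at which they are all rational. Pagano \cite{Pagano} does this at a completely split finite place, and obtains exponential bounds for post-critically finite polynomials under GRH. We use a complex embedding, as in \cite{Baker}. A positive proportion of the preimages lies in one small polydisc, and these points lie on no hypersurface of degree much less than $d^n$ (Propositions \ref{bezout} and \ref{many}). The product formula, applied to an interpolation determinant in the basis of \cite{Looper}, then gives the bound.

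\section{Proof of Theorem \ref{unstable}}\label{sec: unstable}
We begin with the construction, whose notation stays in force in Section \ref{sec: small}. Let $K:=\Q(\sqrt{-7})$, $\pi:=(1+\sqrt{-7})/2$ and $\OO:=\Z[\pi]$. A bar denotes conjugation of $K$ over $\Q$. We have $2=\pi\bar\pi$, and $\pi,\bar\pi$ generate distinct prime ideals. The curve
$$E:\ y^2=x^3-35x+98$$
has endomorphism ring $\OO$, with all endomorphisms defined over $K$. By \cite[Proposition II.2.3.1]{Silverman}, multiplication by $\pi$ acts on the $x$-coordinate by
$$x\mapsto\pi^{-2}\Big(x+\frac{7(1-3\pi)}{x+\pi-4}\Big).$$
We lift this map to the affine plane as
$$\Phi(s,t):=\big(s^2+(\pi-4)st+7(1-3\pi)t^2,\ \ \pi^2t(s+(\pi-4)t)\big).$$
The two forms vanish together only at the origin, so $\Phi$ is finite and surjective. Its conjugate $\bar\Phi$ corresponds to $\bar\pi$. Both $\Phi\circ\bar\Phi$ and $\bar\Phi\circ\Phi$ lift the duplication map, and both fix $(1,0)$. Hence they are equal, and we put
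$$\Psi:=\Phi\circ\bar\Phi=\bar\Phi\circ\Phi.$$
Let $P:=(2,6)\in E(\Q)$ and $v:=(2,1)$. Writing $[w]\in\PP^1$ for the class of a non-zero vector $w$, we have $[v]=x(P)$. The point $P$ has infinite order by the Nagell--Lutz theorem, since $6^2$ does not divide $4(-35)^3+27\cdot98^2=2^8\cdot7^3$.

Fix $N\geq3$ and put $r:=\lfloor(N+1)/2\rfloor\geq2$, so that $d=2^{r+1}$. For $1\leq j\leq r$ define
$$b_j:=\pi^{j-1}\bar\pi^{\,r-j},\qquad a_j:=2b_j,\qquad B_j:=\Phi^{j-1}\circ\bar\Phi^{\,r-j},\qquad F_j:=\Psi\circ B_j.$$
Then $F_j$ is homogeneous of degree $d$ and lifts $x(Q)\mapsto x(a_jQ)$. For $w=(w_1,\ldots,w_r)$ in $(\mathbb{A}^2)^r$ we put
$$F(w):=(F_1(w_1),\ldots,F_r(w_r)),\qquad\mathbf{v}:=(v,\ldots,v).$$
Our map and base point are
\begin{align*}
f([w])&:=[F(w)],&\alpha&:=[\mathbf{v}]&&\text{if }N=2r-1,\\
f([w:z])&:=[F(w):z^d],&\alpha&:=[\mathbf{v}:1]&&\text{if }N=2r.
\end{align*}
In both cases $f$ is a morphism of degree $d$. We let $\cQ$ be the quadric $\det(w_1,w_r)=0$. It has rank $4$, and $\alpha$ is a smooth point of it.

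\begin{proposition}\label{descent}
After a linear change of coordinates over $K$, the triple $(f,\cQ,\alpha)$ is defined over $\Q$.
\end{proposition}
\begin{proof}
Consider the semilinear involution $\iota(w_1,\ldots,w_r):=(\bar w_r,\ldots,\bar w_1)$ of $K^{2r}$. Its fixed vectors form a $\Q$-vector space $V$ with $V\otimes K=K^{2r}$, and $\mathbf{v}\in V$. Since $\bar F_j=F_{r+1-j}$, the map $F$ commutes with $\iota$ and so sends $V$ into $V$. The form $\sqrt{-7}\det(w_1,w_r)$ takes rational values on $V$. Hence both have rational coefficients in a basis of $V$. The coordinate $z$, if present, is left unchanged.
\end{proof}

For instance, when $N=3$ the morphism $f$ is induced by $\Phi\circ\bar\Phi^2$ acting on $K^2\cong\Q^4$. We continue to compute in the coordinates $w$, over fields containing $K$.

The next three propositions prove that the orbit of $\alpha$ is dense. The first is well known.

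\begin{proposition}\label{progression}
Let $h$ be a finite self-map of a complex variety and let $y$ be a point. There are $n_0\geq0$ and $\ell\geq1$ such that the Zariski closure $Z$ of $\{h^{n_0+i\ell}(y):i\geq0\}$ is irreducible. Moreover $h^\ell(Z)\subseteq Z$.
\end{proposition}
\begin{proof}
The closures of the sets $\{h^n(y):n\geq m\}$ decrease with $m$, so they equal a fixed set $W$ for $m\geq m_0$. As $h$ is closed we have $h(W)=W$, and so $h$ permutes the irreducible components of $W$. Choose $\ell$ such that $h^\ell$ fixes each of them. For $m_0\leq n<m_0+\ell$ the closure of $\{h^{n+i\ell}(y):i\geq0\}$ lies in a single component, and these $\ell$ closures cover $W$. Thus every component is one of these closures.
\end{proof}

We shall use the following theorem of Faltings \cite{Faltings}: an irreducible subvariety of a complex abelian variety, whose intersection with a finitely generated subgroup is Zariski dense in it, is a translate of an abelian subvariety.

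\begin{proposition}\label{base dense}
As $n$ runs through any infinite arithmetic progression of non-negative integers, the points $(a_1^nP,\ldots,a_r^nP)$ are Zariski dense in $E^r$.
\end{proposition}
\begin{proof}
By Proposition \ref{progression} we may pass to a subprogression $n_0+\ell\Z_{\geq0}$ along which the closure $Z$ is irreducible. The points lie in $(\OO P)^r$, so $Z$ is a translate of an abelian subvariety. Suppose that $Z\neq E^r$. Then some non-zero homomorphism $E^r\to E$, given by $(c_1,\ldots,c_r)\in\OO^r$, is constant on $Z$. No non-zero element of $\OO$ kills $P$. Subtracting the values at consecutive terms of the progression, we therefore get
$$\sum_{j=1}^rc_ja_j^{n_0}(a_j^\ell-1)\,(a_j^\ell)^i=0\qquad\text{for all }i\geq0.$$
The numbers $a_j^\ell$ have distinct positive $\pi$-adic valuations. They are thus distinct and different from $0$ and $1$, and the Vandermonde determinant forces all $c_j$ to vanish. This is a contradiction.
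\end{proof}

We call a polynomial on $(\CC^2)^r$ \emph{multihomogeneous} if it is homogeneous in each block $w_j$. A non-zero such polynomial has a multidegree in $\Z^r$.

\begin{proposition}\label{no invariant}
Let $Z\subseteq\CC^{2r}$ be an irreducible closed subvariety with $F^\ell(Z)\subseteq Z$ for some $\ell\geq1$. If no non-zero multihomogeneous polynomial vanishes on $Z$, then $Z=\CC^{2r}$.
\end{proposition}
\begin{proof}
Suppose that $Z\neq\CC^{2r}$. We first reduce to a hypersurface. The torus $T:=(\CC^*)^r$ acts by scaling the blocks, and $F(t\cdot w)=t^d\cdot F(w)$. Let $T_i$ be the subtorus scaling the first $i$ blocks, and let $Z_i$ be the Zariski closure of $T_i\cdot Z$. Each $Z_i$ is irreducible and is mapped into itself by $F^\ell$, and $\dim Z_i\leq\dim Z_{i-1}+1$. The ideal of $Z_r$ is spanned by multihomogeneous polynomials, so $Z_r=\CC^{2r}$. As $Z_0=Z$, some $Z_i$ is a hypersurface. Let $H$ be an irreducible equation for it. Then $H$ divides $H\circ F^\ell$. Since $H$ vanishes on $Z$, it is not multihomogeneous.

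The convex hull of the multidegrees occurring in $H$ is thus not a point. Choose an edge of this polytope, and a real linear form $\omega$ whose minimum on the polytope is attained exactly on that edge. For a non-zero polynomial $A$, let $A^\omega$ be the sum of those multihomogeneous components of $A$ whose multidegree minimizes $\omega$. The operation $A\mapsto A^\omega$ is multiplicative. Composition with $F^\ell$ is injective and multiplies multidegrees by $d^\ell$, so $(H\circ F^\ell)^\omega=H^\omega\circ F^\ell$. It follows that $H^\omega$ divides $H^\omega\circ F^\ell$. Hence $F^\ell$ maps the zero set of $H^\omega$ into itself. By the choice of $\omega$ we can write
$$H^\omega=H_0+H_1+\cdots+H_e,\qquad e\geq1,\quad H_0H_e\neq0,$$
where each $H_i$ is zero or multihomogeneous of multidegree $\nu+i\mu$, for fixed $\nu,\mu\in\Z^r$ with $\mu\neq0$.

The function $\log\|F_j(u)\|-d\log\|u\|$ is bounded on $\CC^2\setminus\{0\}$. Therefore the limit
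$$g_j(u):=\lim_{n\to\infty}d^{-n}\log\|F_j^n(u)\|$$
exists and is continuous there. On $U:=(\CC^2\setminus\{0\})^r$ put $g(w):=\sum_j\mu_jg_j(w_j)$. With $t^\mu:=\prod_jt_j^{\mu_j}$ we have
$$g(F(w))=d\,g(w),\qquad g(t\cdot w)=g(w)+\log|t^\mu|.$$

Take $w\in U$ such that $H_0(w)H_e(w)\neq0$ and each $[w_j]$ is the $x$-coordinate of a torsion point of odd order. Such $w$ are dense in $U$ for the complex topology. Each $a_j$ permutes $E[m]$ for odd $m$, so there is $n\geq1$ with $F^{\ell n}(T\cdot w)\subseteq T\cdot w$. Then $F^{\ell n}$ maps the set
$$\Sigma:=\{u\in T\cdot w:H^\omega(u)=0\}$$
into itself. Let $\sigma_1,\ldots,\sigma_e\in\CC^*$ be the roots, with multiplicity, of $\sum_iH_i(w)\sigma^i$. The point $t\cdot w$ lies in $\Sigma$ precisely when $t^\mu$ is one of these roots, and $t\mapsto t^\mu$ maps $T$ onto $\CC^*$. Hence
$$g(\Sigma)=\{g(w)+\log|\sigma_i|:1\leq i\leq e\}.$$
This finite set of real numbers is stable under multiplication by $d^{\ell n}$, so it is $\{0\}$. Summing over the roots gives
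\begin{equation}\label{green}
e\,g(w)=\log|H_e(w)/H_0(w)|.
\end{equation}

By continuity, \eqref{green} holds at every point of $U$ where $H_0H_e\neq0$. Since $g$ is locally bounded on $U$, the divisor of the rational function $H_e/H_0$ does not meet $U$. The complement of $U$ in $\CC^{2r}$ has codimension $2$, so $H_e/H_0$ is constant. This is impossible, because the multidegrees of $H_e$ and $H_0$ differ by $e\mu\neq0$.
\end{proof}

\begin{corollary}\label{dense}
The forward orbit of $\alpha$ is Zariski dense in $\PP^N$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{progression} to $F$ and $\mathbf{v}$, obtaining $Z$ and $\ell$. We have $[F_j^n(v)]=x(a_j^nP)$. By Proposition \ref{base dense}, no non-zero multihomogeneous polynomial vanishes on $Z$. Thus $Z=\CC^{2r}$ by Proposition \ref{no invariant}. So the orbit of $\mathbf{v}$ is dense in $\mathbb{A}^{2r}$, which gives the claim for both parities of $N$.
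\end{proof}

We now describe the preimages of $\alpha$. Fix $n\geq1$. Every $\beta\in f^{-n}(\alpha)$ can be written as $[w]$ or $[w:1]$, with
\begin{equation}\label{fibre}
F_j^n(w_j)=v\qquad(1\leq j\leq r).
\end{equation}
Since $P\neq-P$, there is a unique point $Q_j$ of $E$ with $x(Q_j)=[w_j]$ and $a_j^nQ_j=P$. We put
$$R_j(\beta):=b_j^nQ_j,\qquad\text{so that}\qquad 2^nR_j(\beta)=P.$$
By uniqueness, the maps $R_j$ commute with the action of $\mathrm{Gal}(\overline{K}/K)$. Conversely, any choice of points $Q_j$ with $a_j^nQ_j=P$ comes from a solution of \eqref{fibre}, because each $w_j$ can be rescaled separately. As isogenies are surjective, we conclude that
\begin{equation}\label{onto}
\beta\mapsto(R_1(\beta),\ldots,R_r(\beta))\ \text{ maps }f^{-n}(\alpha)\text{ onto }\{R\in E(\overline{K}):2^nR=P\}^r.
\end{equation}
We define the \emph{type} of $\beta$ to be the annihilator in $\OO$ of the point $R_r(\beta)-R_1(\beta)\in E[2^n]$. Recall that $E[2^n]\cong\OO/2^n\OO$ as an $\OO$-module. By \eqref{onto}, each of the $(n+1)^2$ ideals dividing $2^n\OO$ is the type of some $\beta$.

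\begin{proposition}\label{types}
There are closed subsets $D_\fa$ of $\PP^N$, defined over $K$ and indexed by the ideals $\fa$ dividing $2^n\OO$, with the following properties. \\
$(1)$ The sets $D_\fa$ cover $f^{-n}(\cQ)$. \\
$(2)$ A point of $f^{-n}(\alpha)$ lies on $D_\fa$ if and only if it has type $\fa$.
\end{proposition}
\begin{proof}
The pairs $(R,R')$ in $E^2$ for which $R'-R$ has annihilator $\fa$ form a finite union of translates of the diagonal, and this union is defined over $K$. Its image under $(x,x)$ is a curve $C_\fa$ in $\PP^1\times\PP^1$. Let $h_\fa$ be a bihomogeneous equation of $C_\fa$ over $K$. It has positive degree in both pairs of variables. Define $D_\fa$ by
$$h_\fa\big(B_1^n(w_1),B_r^n(w_r)\big)=0.$$

Take a point of $f^{-n}(\cQ)$. If $w_1=0$ or $w_r=0$, it lies on every $D_\fa$. Otherwise write $[B_1^n(w_1)]=x(R)$ and $[B_r^n(w_r)]=x(R')$. Since $F_j^n=\Psi^n\circ B_j^n$, we have $x(2^nR)=x(2^nR')$. After changing the sign of $R'$ if necessary, we get $R'-R\in E[2^n]$. This proves $(1)$.

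A point $\beta$ of $f^{-n}(\alpha)$ lies on $D_\fa$ exactly when one of the two points $R_r(\beta)\pm R_1(\beta)$ has annihilator $\fa$. The sum has infinite order, since $2^n$ times it is $2P$. This proves $(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
The triple $(f,\cQ,\alpha)$ is defined over $\Q$ by Proposition \ref{descent}, and $(1)$ is Corollary \ref{dense}.

Let $X$ and $k$ be as in $(2)$, and put $k':=kK$. By Proposition \ref{types}, each $k'$-irreducible component of $f^{-n}(X)$ is contained in some $D_\fa$, and so all the points of $f^{-n}(\alpha)$ on it have the same type. But $f^{-n}(X)$ contains $f^{-n}(\alpha)$, where $(n+1)^2$ types occur. Hence there are at least $(n+1)^2$ components over $k'$. Each component over $k$ splits into at most two over $k'$, and $(2)$ follows.

It remains to find $X$ of each dimension $e$. For $e=0$ take $X=\{\alpha\}$. Since $\cQ$ has rank $4$ and $\alpha$ is a smooth rational point, some plane over $\Q$ through $\alpha$ meets $\cQ$ in a smooth conic. For $1\leq e\leq N-1$, let $X$ be the intersection of $\cQ$ with a linear subspace over $\Q$ of dimension $e+1$ containing this plane. This is a quadric of rank at least $3$, so it is geometrically irreducible of dimension $e$. Its orbit is dense because it contains $\alpha$.
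\end{proof}

We remark that excluding post-critically finite maps does not repair Question \ref{question}. Take $F$ with $r=2$, and for $N\geq5$ consider the morphism
$$[w:z_4:\cdots:z_N]\mapsto[F(w):z_4^8+z_5^8:z_5^8:\cdots:z_N^8].$$
The critical hyperplane $z_4=0$ has infinite orbit. The images and preimages of the cone over $\cQ\subset\PP^3$ are the cones over the images and preimages of $\cQ$. This cone therefore has a dense orbit and is not eventually stable.

\section{Proof of Theorem \ref{small}}\label{sec: small}
For a set of vectors $S$ we write $K(S)$ for the field generated by their coordinates. We first reduce to the single map $\Psi$.

\begin{proposition}\label{one map}
Every point of $f^{-n}(\alpha)$ is defined over $K(\Psi^{-rn}(v))$.
\end{proposition}
\begin{proof}
Let $w$ satisfy \eqref{fibre}. Since $B_{r+1-j}$ is surjective, we can write $w_j=B_{r+1-j}^n(u_j)$. As $\Phi$ and $\bar\Phi$ commute, we have $F_j\circ B_{r+1-j}=\Psi^r$, and hence $\Psi^{rn}(u_j)=v$. The claim follows because $B_{r+1-j}$ is defined over $K$.
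\end{proof}

Solving $\Psi^m(u)=v$ requires one radical for each of the $4^m$ possible values of $[u]$. The next proposition shows that, over a suitable division field, a single radical suffices.

\begin{proposition}\label{one radical}
Let $m\geq1$ and $M:=2^m$. Choose $R$ in $E(\overline{K})$ with $M^2R=P$, and put
$$L_0:=K(E[2M^2]),\qquad L:=L_0(R).$$
Then $K(\Psi^{-m}(v))$ is contained in an extension of $L$ of degree at most $M^2$.
\end{proposition}
\begin{proof}
The map $\Psi^m$ is homogeneous of degree $M^2$ and lifts $x(Q)\mapsto x(MQ)$. Let $\eta(Q)$ be the second coordinate of $\Psi^m(x(Q),1)$. Then $\eta$ is an even rational function on $E$, defined over $K$, with
$$\mathrm{div}(\eta)=2[M]^*(0)-2M^2(0).$$
The solutions of $\Psi^m(u)=v$ are exactly the vectors
\begin{equation}\label{solutions}
u=t\cdot(x(MR+\tau),1),\qquad\tau\in E[M],\qquad t^{M^2}\eta(MR+\tau)=1.
\end{equation}
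Here $\eta(MR+\tau)$ is finite and non-zero, because $R$ has infinite order.

Fix a non-zero $\tau\in E[M]$ and put $\rho(Q):=\eta(Q+\tau)/\eta(Q)$. The divisor $[M]^*(0)$ is invariant under translation by $\tau$, so
$$\mathrm{div}(\rho)=2M^2\big((0)-(-\tau)\big).$$
The divisor $[M]^*\big((0)-(-\tau)\big)$ is defined over $L_0$ and has degree $0$, and its points sum to $M\tau=0$. It is therefore the divisor of a function in $L_0(E)$. If $\theta$ denotes the square of this function, then
$$\rho\circ[M]=c\cdot\theta^{M^2}\qquad\text{for some }c\in L_0^*.$$

We claim that $c$ is an $M^2$-th power in $L_0$. Since $\eta$ is even, we have the identity $\rho(Q)\rho(-Q-\tau)=1$. Choose $S$ with $2MS=-\tau$, so that $S\in E[2M^2]$. The point $MS$ is fixed by $Q\mapsto-Q-\tau$, and it differs from $0$ and $-\tau$ because $\tau\neq0$. Hence $\rho(MS)=\pm1$, and $c=\pm\theta(S)^{-M^2}$. By the Weil pairing, $L_0$ contains the roots of unity of order $2M^2$. Thus $-1$ is an $M^2$-th power in $L_0$, and the claim follows.

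Consequently $\eta(MR+\tau)/\eta(MR)=c\,\theta(R)^{M^2}$ is an $M^2$-th power in $L$, for every such $\tau$. As $L$ contains the $M^2$-th roots of unity, all the vectors in \eqref{solutions} are defined over $L(\eta(MR)^{1/M^2})$.
\end{proof}

\begin{corollary}\label{ten}
For all $m\geq1$ we have $[K(\Psi^{-m}(v)):K]\leq2^{10m}$.
\end{corollary}
\begin{proof}
For $s\geq1$ the group $\mathrm{Gal}(\overline{K}/K)$ acts $\OO$-linearly on $E[2^s]$. Since $2$ splits in $\OO$, this gives
\begin{equation}\label{torsion}
[K(E[2^s]):K]\leq\#(\OO/2^s\OO)^*=4^{s-1}.
\end{equation}
In the notation of Proposition \ref{one radical} we get $[L_0:K]\leq M^4$. Moreover $[L:L_0]\leq\#E[M^2]=M^4$, and the radical contributes at most $M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For each $j$ there are $d^n$ points $Q_j$ with $a_j^nQ_j=P$, and they have distinct $x$-coordinates. Each gives $d^n$ vectors $w_j$ with $F_j^n(w_j)=v$. So \eqref{fibre} has $d^{2rn}$ solutions. If $N=2r$ they give distinct points of $\PP^N$. If $N=2r-1$, two solutions give the same point exactly when they differ by a $d^n$-th root of unity. In both cases $\#f^{-n}(\alpha)=d^{Nn}$.

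By Proposition \ref{one map} and Corollary \ref{ten},
$$\#G_n(f,\alpha)\leq[K(\Psi^{-rn}(v)):\Q]\leq2\cdot2^{10rn}\leq d^{10n}.$$
Hence there are at least $d^{(N-10)n}$ orbits.

Finally let $N\geq5$, so that $r\geq3$. By \eqref{onto}, the map
$$\beta\mapsto\big(R_2(\beta)-R_1(\beta),\ R_3(\beta)-R_1(\beta)\big)$$
sends $f^{-n}(\alpha)$ onto $E[2^n]^2$, and it commutes with $\mathrm{Gal}(\overline{K}/K)$. By \eqref{torsion} the target has at least $16^n/4^{n-1}=4^{n+1}$ orbits. So $f^{-n}(\alpha)$ has at least $4^{n+1}$ orbits over $K$, and at least half as many over $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lehmer}]
Choose $\beta_n\in f^{-n}(\alpha)$. Its orbit contains that of $\alpha$, so it is dense. We have $\hat h_f(\beta_n)=d^{-n}\hat h_f(\alpha)$ and $[\Q(\beta_n):\Q]\leq d^{10n}$, which gives the inequality. The points $\beta_n$ are distinct, since $\alpha$ is not periodic, and they have bounded height. By Northcott's theorem their degrees tend to infinity.
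\end{proof}

\section{Proof of Theorem \ref{lower}}
In this section $N\geq1$, the map $f$ is an arbitrary endomorphism of $\PP^N$ of degree $d\geq2$ over a number field $k$, and $\alpha\in\PP^N(k)$ has Zariski dense backward orbit. The case of a dense forward orbit is reduced to this one at the end. We start with two counting statements.

\begin{proposition}\label{bezout}
Let $V$ be a hypersurface of degree $m$ and let $\gamma$ be a point of $\PP^N$. Then for all $n\geq0$,
$$\#\big(V\cap f^{-n}(\gamma)\big)\leq m\,d^{(N-1)n}.$$
\end{proposition}
\begin{proof}
Choose a line $\Lambda$ through $\gamma$ that is not contained in $f^n(V)$. Since $f^n$ is finite, the set $V\cap f^{-n}(\Lambda)$ is finite. It is cut out by one form of degree $m$ and $N-1$ forms of degree $d^n$, so B\'ezout's theorem applies.
\end{proof}

The following count of unramified preimages is a standard one in complex dynamics; compare \cite{BD}.

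\begin{proposition}\label{many}
There is $\delta>0$ such that $\#f^{-n}(\alpha)\geq\delta\,d^{Nn}$ for all $n\geq0$.
\end{proposition}
\begin{proof}
Let $V$ be the branch hypersurface of $f$, and let $b$ be its degree. Points outside $V$ have $d^N$ distinct preimages. Choose $\ell$ with $b\sum_{i\geq\ell}d^{-i}\leq1/2$. By density there are $s\geq0$ and a point $\gamma\in f^{-s}(\alpha)$ outside $V\cup f(V)\cup\cdots\cup f^{\ell-1}(V)$. Put $u_i:=d^{-Ni}\,\#f^{-i}(\gamma)$. Then $u_0=1$ and
$$u_{i+1}\geq u_i-d^{-Ni}\,\#\big(V\cap f^{-i}(\gamma)\big).$$
The subtracted term vanishes for $i<\ell$, and it is always at most $b\,d^{-i}$ by Proposition \ref{bezout}. Hence $u_i\geq1/2$ for all $i$, and we can take $\delta:=d^{-Ns}/2$.
\end{proof}

Fix a homogeneous lift $\tilde f$ of $f$ over $k$. For a place $v$ of $k$, let $\|\cdot\|_v$ be the maximum norm on $\overline{k}_v^{\,N+1}$, and for $w\neq0$ put
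$$g_v(w):=\lim_{i\to\infty}d^{-i}\log\|\tilde f^i(w)\|_v.$$
We recall the basic properties of these functions \cite{CS}. One has $g_v\circ\tilde f=d\,g_v$ and $\big|g_v(w)-\log\|w\|_v\big|\leq C_v$, with $C_v=0$ for all but finitely many $v$. If $L/k$ is finite and $w\in L^{N+1}\setminus\{0\}$, then
\begin{equation}\label{height}
\hat h_f([w])=\sum_u\frac{[L_u:\Q_u]}{[L:\Q]}\,g_u(w),
\end{equation}
where $u$ runs over the places of $L$. Below, the constants $C_1,C_2,C_3$ depend only on $k$, $\tilde f$ and a complex embedding of $k$, which we now fix. We denote by $v_0$ the corresponding place.

For $m\geq2$ put $J:=\binom{m+N}{N}$, and note that $\log J!\leq2NJ\log m$. Bases of the following kind were used in \cite{Baker} for $N=1$ and in \cite{Looper} in general.

\begin{proposition}\label{basis}
For every $m\geq2$ the forms of degree $m$ over $k$ have a basis $s_1,\ldots,s_J$ such that, for all indices $a$, all places $v$ and all $w\neq0$,
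$$\log|s_a(w)|_v\leq m\,g_v(w)+C_1C_v\log m.$$
\end{proposition}
\begin{proof}
The $N+1$ coordinates of $\tilde f^i$ have degree $d^i$ and form a regular sequence. Hence the ideal they generate contains all forms of degree at least $(N+1)d^i$. If $m\geq N+1$, take the largest $i\geq0$ with $(N+1)d^i\leq m$. Every form of degree $m$ is then a sum of coordinates of $\tilde f^i$ multiplied by forms of degree
$$m-d^i\leq\Big(1-\frac1{(N+1)d}\Big)m.$$
Repeat this until the remaining degree is at most $N$, and then use monomials. It follows that the forms of degree $m$ are spanned by products of at most $C_1\log m$ coordinates of iterates $\tilde f^i$ with $i\geq0$. Choose a basis among these products. The estimate follows from $\log\|\tilde f^i(w)\|_v\leq d^ig_v(w)+C_v$.
\end{proof}

A \emph{box of radius $\varepsilon$} is a set of the form
$$\{w\in\CC^{N+1}:w_j=1,\ \|w-c\|\leq\varepsilon\},$$
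where $j$ is an index and $c\in\CC^{N+1}$ satisfies $c_j=1$ and $\|c\|=1$. We fix $\varepsilon\in(0,1)$ with
\begin{equation}\label{epsilon}
\tfrac12\log\varepsilon+\log2+2C_{v_0}\leq-1.
\end{equation}

\begin{proposition}\label{gain}
If $y_1,\ldots,y_J$ lie in one box of radius $\varepsilon$, then
$$\log|\det(s_a(y_b))|\leq m\sum_{b=1}^Jg_{v_0}(y_b)-mJ+C_2J\log m.$$
\end{proposition}
\begin{proof}
Put $\Delta(t):=\det\big(s_a(c+t(y_b-c))\big)$. On the hyperplane $w_j=1$ the $s_a$ form a basis of the polynomials of degree at most $m$ in $N$ variables. So do the monomials of degree at most $m$ in the coordinates $w_i-c_i$ with $i\neq j$. The degrees of these monomials add up to $\Theta:=mJN/(N+1)\geq mJ/2$. Changing basis, we see that $\Delta(t)=t^\Theta\Delta(1)$.

For $t=1/\varepsilon$ the vectors $c+t(y_b-c)$ have norm at most $2$. Proposition \ref{basis} therefore gives
$$\log|\Delta(1)|\leq\tfrac12mJ\log\varepsilon+mJ(\log2+C_{v_0})+C_1C_{v_0}J\log m+\log J!.$$
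Since $\|y_b\|\geq1$, we have $g_{v_0}(y_b)\geq-C_{v_0}$. The claim now follows from \eqref{epsilon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose first that the backward orbit of $\alpha$ is dense. By compactness, $\PP^N(\CC)$ is covered by the images of a finite number $A$ of boxes of radius $\varepsilon$. With $\delta$ as in Proposition \ref{many}, put
$$m:=\Big\lfloor\frac{\delta\,d^n}{2A}\Big\rfloor.$$
It suffices to treat large $n$, so we may assume $m\geq2$. Let $L:=k_n(f,\alpha)$, extend the fixed complex embedding to $L$, and let $u_0$ be the resulting place.

By Proposition \ref{many}, one box contains representatives of at least $\delta d^{Nn}/A$ points of $f^{-n}(\alpha)$. These representatives have a coordinate equal to $1$, so they lie in $L^{N+1}$. Their number exceeds $m\,d^{(N-1)n}$. By Proposition \ref{bezout}, no non-zero form of degree $m$ vanishes on all of them. We can thus choose $y_1,\ldots,y_J$ among them with
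$$\Delta:=\det(s_a(y_b))\in L^*.$$

At a place $u$ of $L$ above $v$, Proposition \ref{basis} gives
$$\log|\Delta|_u\leq m\sum_bg_u(y_b)+C_1C_vJ\log m,$$
with an additional term $\log J!$ if $u$ is archimedean. At $u_0$, whose weight in \eqref{height} is at least $1/[L:\Q]$, we use Proposition \ref{gain} instead. Each point $[y_b]$ has canonical height $d^{-n}\hat h_f(\alpha)$. The product formula and \eqref{height} now yield
$$0\leq mJ\,\frac{\hat h_f(\alpha)}{d^n}-\frac{mJ}{[L:\Q]}+C_3J\log m.$$
Therefore
$$\frac1{[L:\Q]}\leq\frac{\hat h_f(\alpha)}{d^n}+C_3\frac{\log m}{m}=O\Big(\frac n{d^n}\Big).$$
Since $[L:\Q]=[k:\Q]\cdot\#G_n(f,\alpha)$, this is the required bound.

Finally, suppose that the forward orbit of $\alpha$ is dense, and let $W$ be the Zariski closure of $\bigcup_{n\geq0}f^{-n}(\alpha)$. The map $f$ is finite and flat, hence open, so $f^{-1}(W)\subseteq W$. The decreasing sequence $f^{-n}(W)$ stabilizes, say $f^{-n-1}(W)=f^{-n}(W)$. Applying $f^{n+1}$ gives $W=f(W)$. Thus $W$ contains the forward orbit of $\alpha$, and $W=\PP^N$. The backward orbit is therefore dense, and the case already treated applies.
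\end{proof}

\end{document}
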